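\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\EMD}{\mathsf{EMD}}
\newcommand{\Ham}{\mathsf{Ham}}
\newcommand{\Ball}{\mathsf{Ball}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Tight Sensitivity Bounds for Approximation Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sensitivity of an algorithm is the Hamming distance by which its output moves when one input element is deleted. Fleming and Yoshida showed that satisfying almost all constraints of a satisfiable label cover instance requires sensitivity $n^{\Omega(1)}$. Later work obtained either linear sensitivity for approximation ratios close to one, or polynomial sensitivity for ratios close to zero. We obtain both at once: for every $\eps>0$, satisfying an $\eps$-fraction of the constraints requires sensitivity $\Omega(n)$, even under the deletion of a random constraint. It follows that beating the random assignment by any constant, for $\mathsf{E3LIN2}$ or $\mathsf{E3SAT}$, raises the required sensitivity from zero to $\Omega(n)$.

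We also determine the exponent for the maximum clique problem: for $0\le\alpha\le1/3$, the least sensitivity of an $n^{-\alpha}$-approximation algorithm is $n^{1-3\alpha\pm o(1)}$. The main tool is a new analysis of graph powering. On linear equations in large characteristic, a single powering step reaches arbitrarily small soundness while increasing the size by only a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Varma and Yoshida~\cite{VY} proposed to measure the stability of an algorithm by the distance between its outputs before and after an input element is deleted. The distance is the Hamming distance, extended to randomized algorithms by the earth mover's distance. The worst deletion gives the \emph{sensitivity}, and a uniformly random deletion gives the \emph{average sensitivity}. Both are at most $n$ when the output has $n$ coordinates. A lower bound of $\Omega(n)$ therefore says that an approximation guarantee is incompatible with any nontrivial stability.

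The first lower bounds for randomized approximation algorithms are due to Fleming and Yoshida~\cite{FY}. Their main theorem gives constants $\eps,\delta>0$ such that satisfying a $(1-\eps)$-fraction of the constraints of a satisfiable label cover instance requires sensitivity $\Omega(n^\delta)$. They deduced polynomial bounds for maximum clique, minimum vertex cover and maximum cut, and asked for a larger exponent and for smaller soundness.

These two questions have since been answered separately. Yoshida and Zhang~\cite{YZ} used locally testable codes to prove $\Omega(n)$ bounds, for ratios sufficiently close to one. Wang and Yoshida~\cite{WY} proved such bounds on average sensitivity for every Boolean constraint language that lacks bounded width. In the other direction, Fleming, Hopkins and Yoshida~\cite{FHY} handled label cover with soundness as small as $1/\log^{\Omega(1)}n$, with a bound of $\Omega(n^\delta)$ for some constant $\delta>0$. These results leave open whether a weak constant-factor approximation can be achieved with sublinear sensitivity.

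\subsection{Our Contributions}

All lower bounds below apply to randomized algorithms with unlimited running time, and approximation guarantees are only required in expectation. Hidden constants may depend on $\eps$.

\subsubsection{Linear Lower Bounds}

Our main theorem gives the largest possible order of sensitivity at every constant soundness.

\begin{theorem}\label{thm:lc-intro}
For every $\eps>0$, any algorithm that satisfies an $\eps$-fraction of the constraints of every satisfiable label cover instance has average sensitivity, and hence sensitivity, $\Omega(n)$. This holds for instances whose degree and alphabet size are bounded in terms of $\eps$.
\end{theorem}

A uniformly random assignment has sensitivity zero. It achieves ratio $1/2$ for $\mathsf{E3LIN2}$ (equations modulo two on three variables each) and ratio $7/8$ for $\mathsf{E3SAT}$. We show that these are the exact thresholds for sublinear sensitivity.

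\begin{theorem}\label{thm:csp-intro}
For every $\eps>0$, any $(1/2+\eps)$-approximation algorithm for $\mathsf{E3LIN2}$, and any $(7/8+\eps)$-approximation algorithm for $\mathsf{E3SAT}$, has average sensitivity $\Omega(n)$.
\end{theorem}

For vertex cover and maximum cut, we replace the unspecified ratios of~\cite{FY,YZ} by those of H{\aa}stad's $\mathsf{NP}$-hardness results~\cite{Has}.

\begin{theorem}\label{thm:vc-intro}
For every $\eps>0$, any $(7/6-\eps)$-approximation algorithm for minimum vertex cover has sensitivity $\Omega(n)$, even on graphs of bounded degree.
\end{theorem}

\begin{theorem}\label{thm:cut-intro}
For every $\eps>0$, any $(16/17+\eps)$-approximation algorithm for maximum cut on simple graphs has average sensitivity $\Omega(n)$.
\end{theorem}

\subsubsection{The Sensitivity Exponent of Maximum Clique}

The best previous lower bound for finding an $n^{-\alpha}$-approximate clique is $\Omega(n^{1-c\alpha})$, for an unspecified constant $c$~\cite{YZ}. Like the bound of~\cite{FY}, it assumes success probability $1-O(1/n)$. The upper bound given in those papers is $O(n^{1-\alpha})$. We improve both sides so that the exponents meet.

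\begin{theorem}\label{thm:clique-intro}
Let $S(n,\rho)$ be the least sensitivity of a $\rho$-approximation algorithm for maximum clique on $n$-vertex graphs. For every $\gamma>0$ there is $c>0$ such that, for all large $n$ and all $n^{-1/3}\le\rho\le1$,
\[
 c\,\rho^{3+\gamma}\,n\;\le\;S(n,\rho)\;\le\;3\rho^3n .
\]
In particular, $S(n,n^{-\alpha})=n^{1-3\alpha\pm o(1)}$ for every fixed $0\le\alpha\le1/3$.
\end{theorem}

Thus every constant ratio requires linear sensitivity, whereas ratio $n^{-1/3}$ is possible with constant sensitivity. The lower bound covers guarantees in expectation, which answers a question of~\cite{FY}. The exponent is the same for high-probability guarantees (Section~\ref{sec:upper}).

\subsection{Proof Overview}

We start from the instances of Yoshida and Zhang~\cite{YZ}. Fix a good locally testable code over $\F_p$. For a message $z$, take the parity checks of the code together with equations saying that the message part of the word is $z$. Solving these systems almost exactly requires linear sensitivity. To keep the bound linear, we must reduce the soundness from $1-\eta$ to $\eps$ with only a constant-factor increase in size. Parallel repetition and the constructions of~\cite{FHY} increase the size polynomially.

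\paragraph{Graph powering.}
Dinur's powering~\cite{Din} has the right size. Each vertex proposes a solution on a large ball around itself, and proposals are compared along a random walk of length $T$. In general this cannot bring the soundness below $1/2$, as Bogdanov showed~\cite{Bog}. In his example every ball has two solutions. The pairs of solutions match up between neighboring balls, but there is no consistent way to choose one from each pair. Dikstein and Dinur~\cite{DD} interpret this as a solution on a cover of the graph, and suggest starting from instances that have no such covers.

\paragraph{Averaging over lists.}
For linear equations we can allow covers, because no choice has to be made. If each ball carries a list of fewer than $p$ solutions, then the \emph{average} of the list in $\F_p$ is again a solution, and matching lists have matching averages. This is the idea of the classical transfer map of a finite cover. Our task is to produce matching lists whose size is bounded in terms of $\eps$ alone.

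Let $F_v^t$ be the distribution of the proposal for the radius-$t$ ball around $v$ that is made by the endpoint of a $t$-step walk from $v$. The average collision probability of $F_v^t$ is nonincreasing in $t$, and it is at least $\eps^2$ at time $T$ if the labeling has value $\eps$. On average it drops by at most $1/T$ per step. We show that a small drop forces a bijection between the heavy atoms of $F_v^{t+1}$ and those of $F_u^t$, for most neighbors $u$ and $v$. These atoms are our lists. The recovery procedure is local, so it loses only a constant factor in sensitivity.

\paragraph{Applications.}
The label cover alphabet is constant, so long code tests also lose only a constant factor. For clique we use a test with few accepting answers~\cite{ST,HW}, repeat it, and apply the FGLSS reduction~\cite{FGLSS}. Up to factors $\rho^{-\gamma}$, a message of length $k$ gives a graph on $n=k/\rho$ vertices. One message symbol affects $1/\rho$ vertices, each with $1/\rho$ non-neighbors. Thus $\rho^{-2}$ edge changes move the output by $k$, and some single change moves it by $k\rho^2=\rho^3n$.

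\subsection{Discussions}

\paragraph{Perfect completeness.}
The instances in Theorem~\ref{thm:lc-intro} are satisfiable, but those in Theorem~\ref{thm:csp-intro} are only almost satisfiable. The bounds of~\cite{YZ}, for ratios close to one, do hold on satisfiable instances. Our averaging step needs $p$ to exceed the list size, so it cannot be run over $\F_2$.

\paragraph{Subconstant soundness.}
We treat only constant $\eps$. For inverse-polylogarithmic soundness, the polynomial bound of~\cite{FHY} is not subsumed by our results.

\paragraph{Vertex cover and maximum cut.}
We do not claim that $7/6$ and $16/17$ are the thresholds for linear sensitivity. Determining these thresholds remains open.

\subsection{Related Work}

Locally testable codes of constant rate, distance and locality were constructed by Dinur, Evra, Livne, Lubotzky and Mozes~\cite{DELLM} and by Panteleev and Kalachev~\cite{PK}. We use the latter construction, which is stated for every finite field. For general constraints, Bafna, Minzer and Vyas~\cite{BMV} reach small constant soundness with quasilinear size using high-dimensional expanders. Our amplification has linear size and uses ordinary expanders, but it is specific to linear equations.

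The method of transferring sensitivity bounds through stable recovery procedures, including the use of random thresholds, comes from~\cite{FY}. The long code tests and gadgets below are classical and are credited where they appear. The new ingredients are the analysis of powering in Section~\ref{sec:gap} and the matching bounds for clique in Section~\ref{sec:clique}.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$ and $[x]_+=\max\{x,0\}$. For a distribution $F$, the quantity $\|F\|^2=\sum_xF(x)^2$ is its collision probability. We use the following Chernoff bounds for a sum $X$ of independent indicators: $\Pr[X\ge2\nu]\le e^{-\nu/3}$ if $\E X\le\nu$, and $\Pr[X\le\nu/2]\le e^{-\nu/8}$ if $\E X\ge\nu$.

\paragraph{Graphs.}
The set of vertices within distance $r$ of $v$ is $\Ball(v,r)$. A regular multigraph, in which a loop adds one to the degree, is a \emph{$\lambda$-expander} if its random walk matrix $P$ satisfies $\|Pf\|_2\le\lambda\|f\|_2$ for all $f$ of mean zero. There are constants $d_0$ and $\lambda_0<1$ such that $d_0$-regular $\lambda_0$-expanders exist on any number of vertices (see~\cite{HLW}).

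\paragraph{Constraint satisfaction problems.}
A CSP instance $I$ consists of variables with finite domains and a list of constraints, in which repetitions are allowed. The fraction of constraints satisfied by an assignment $x$ is $\val_I(x)$, and its maximum is $\opt(I)$. An algorithm $A$ is a \emph{$\rho$-approximation} on $I$ if $\E\val_I(A(I))\ge\rho\cdot\opt(I)$. A \emph{subinstance} is obtained by deleting constraints and keeping all variables.

In a \emph{label cover} instance, the variables are the vertices of a bipartite multigraph and have a common domain $\Sigma$. Each edge $e=(u,v)$ carries a map $\pi_e:\Sigma\to\Sigma$. It is satisfied if $\pi_e$ sends the label of its left endpoint $u$ to the label of its right endpoint $v$.

\paragraph{Sensitivity.}
The earth mover's distance $\EMD(\mu,\mu')$ is the minimum of $\E\Ham(x,x')$ over all couplings of $x\sim\mu$ and $x'\sim\mu'$. It is a metric, and it is jointly convex. The \emph{sensitivity} of $A$ on $I$ is the maximum of $\EMD(A(I),A(I-e))$ over the constraints $e$ of $I$. The \emph{average sensitivity} is the mean of the same quantity. For graph problems, $e$ ranges over edges, and vertex sets are identified with their indicator vectors. The sensitivity of $A$ at size $n$ is the worst case over instances with $n$ variables or vertices.

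\section{Sensitivity-Preserving Reductions}\label{sec:reduction}

We adapt the reductions of~\cite{FY} to instances indexed by messages. Fix a prime $p$ and an infinite set $\mathcal K$ of positive integers whose consecutive elements have bounded ratio. A \emph{family} has an instance $I_z$ for each $k\in\mathcal K$ and $z\in\F_p^k$. Instances with the same $k$ have the same variables and domains, and their constraints are indexed by the same set $[m]$. Constants never depend on $k$ or $z$.

\begin{definition}\label{def:local}
A family is \emph{local} if the following hold.
\begin{enumerate}
\item[(L1)] There are $\Theta(k)$ variables and $\Theta(k)$ constraints. Arities and domain sizes are $O(1)$.
\item[(L2)] The $e$-th constraint, including its scope, depends only on the coordinates of $z$ in a set $D_e\subseteq[k]$ of size $O(1)$. Each $i\in[k]$ lies in $O(1)$ of these sets.
\item[(L3)] For each variable, there are $O(1)$ indices $e$ such that it occurs in the $e$-th constraint of some $I_z$.
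\end{enumerate}
\end{definition}

Throughout, $(z,z')$ denotes the following random pair. Choose $z\in\F_p^k$ and $i\in[k]$ uniformly, and obtain $z'$ by resampling $z_i$ uniformly. The pairs $(z,z')$ and $(z',z)$ have the same distribution. A \emph{score} is a collection of real functions $\varphi_z$ on a finite product space that depends only on $k$. The main example is $\varphi_z=\val_{I_z}$.

\begin{definition}\label{def:hard}
A score $\varphi$ is \emph{$s$-hard} if there are constants $c_1,c_2>0$ such that, for every $k\in\mathcal K$ and all distributions $(\mu_z)_{z\in\F_p^k}$,
\begin{equation}\label{eq:hard}
 \E_{z,z'}\EMD(\mu_z,\mu_{z'})\;\ge\;c_1k\Pr_{z,\;x\sim\mu_z}[\varphi_z(x)\ge s]-c_2 .
\end{equation}
A family is $s$-hard if the score $\val_{I_z}$ is $s$-hard.
\end{definition}

The right side of~\eqref{eq:hard} is linear in the success probability. This lets us use recovery procedures that succeed only rarely, and it is what handles guarantees in expectation for clique.

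\begin{lemma}\label{lem:reduction}
Let $\varphi$ be an $s$-hard score and let $\psi$ be another score. Suppose there are a constant $L$ and maps $\Rec_z(y;\omega)$ from the domain of $\psi$ to the domain of $\varphi$, where $\omega$ is a random seed, such that:
\begin{enumerate}
\item $\Ham(\Rec_z(y;\omega),\Rec_{z'}(y';\omega))\le L(\Ham(y,y')+1)$ whenever $\Ham(z,z')\le1$;
\item if $\psi_z(y)\ge s'$, then $\Pr_\omega[\varphi_z(\Rec_z(y;\omega))\ge s]\ge1/L$.
\end{enumerate}
Then $\psi$ is $s'$-hard.
\end{lemma}

\begin{proof}
Given distributions $\nu_z$, let $\mu_z$ be the law of $\Rec_z(y;\omega)$ for $y\sim\nu_z$. An optimal coupling and a shared seed give $\EMD(\mu_z,\mu_{z'})\le L(\EMD(\nu_z,\nu_{z'})+1)$. By~\eqref{eq:hard} and the second condition,
\[
 \E\EMD(\nu_z,\nu_{z'})\ge\frac{c_1k}{L^2}\Pr[\psi_z(y)\ge s']-\frac{c_2}{L}-1.\qedhere
\]
\end{proof}

Hardness implies a bound on average sensitivity. The proof deletes constraints independently at random, a device used for the same purpose in~\cite{WY}.

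\begin{lemma}\label{lem:average}
Let $(I_z)$ be an $s$-hard family that satisfies (L1) and (L2) and has $\opt(I_z)\ge c$ for all $z$. Let $\rho$ be a constant with $\rho c>s$. Any algorithm that is a $\rho$-approximation on all subinstances of the $I_z$ has average sensitivity $\Omega(k)$ on one of them.
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $\zeta:=\rho c(1-\theta)-s>0$. Let $R\subseteq[m]$ omit each index independently with probability $\theta$. Let $I_z[R]$ be the subinstance indexed by $R$, and let $\mu_z$ be the law of $A(I_z[R])$. An optimal assignment of $I_z$ satisfies at least $c(1-\theta)m$ constraints of $I_z[R]$ in expectation. Hence $x\sim\mu_z$ has $\E\val_{I_z}(x)\ge s+\zeta$, so $\val_{I_z}(x)\ge s$ with probability at least $\zeta$. By hardness, $\E\EMD(\mu_z,\mu_{z'})=\Omega(k)$.

Suppose the average sensitivity is at most $S$ on every subinstance. Put
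\[
 \Delta_z(R,e)=\EMD\bigl(A(I_z[R]),A(I_z[R\setminus\{e\}])\bigr),
\]
so that $\sum_e\Delta_z(R,e)\le mS$ for all $z$ and $R$. Let $E_i=\{e:i\in D_e\}$, and let the constant $D$ bound all $|E_i|$ and $|D_e|$. The law $\mu_{z,i}$ of $A(I_z[R\setminus E_i])$ does not depend on $z_i$.

For $E'\subseteq E_i$, the set $R\setminus E'$ is distributed as $R$ conditioned on $R\cap E'=\emptyset$, an event of probability at least $\theta^D$. Deleting the elements of $E_i$ one at a time therefore gives
\[
 \EMD(\mu_z,\mu_{z,i})\le\theta^{-D}\sum_{e\in E_i}\E_R\Delta_z(R,e).
\]
If $i$ is the resampled coordinate, then $\mu_{z,i}=\mu_{z',i}$. The triangle inequality and averaging over $i$ yield $\E\EMD(\mu_z,\mu_{z'})\le2\theta^{-D}DmS/k=O(S)$. Thus $S=\Omega(k)$.
\end{proof}

A bound of $\Omega(k)$ for $k\in\mathcal K$ gives $\Omega(n)$ for all large $n$. Indeed, we can choose $k=\Theta(n)$, pad the instances with isolated variables, and ignore those variables in the output.

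\section{Lower Bounds for Linear Equations}\label{sec:base}

We use the following codes. Here $|y|$ is the number of nonzero entries of $y$.

\begin{theorem}[{Panteleev and Kalachev~\cite[Theorem~1]{PK}}]\label{thm:ltc}
For every prime $p$ there are constants $\delta,\kappa,q>0$ and, for infinitely many $n$, linear codes $\mathcal C=\ker H\subseteq\F_p^n$ with the following properties. The dimension and the minimum distance are at least $\delta n$. Every row and every column of $H$ has at most $q$ nonzero entries. For every $x\in\F_p^n$,
\[
 |Hx|\ge\kappa\min_{c\in\mathcal C}\Ham(x,c).
\]
\end{theorem}

The lengths in their construction are proportional to $t(t^2-1)$, where $t$ ranges over the large primes in fixed residue classes. Consecutive lengths therefore have bounded ratio. We use this fact only to state our bounds for all large $n$ instead of infinitely many $n$.

Let $\mathcal K$ be the set of dimensions that occur, and keep one code for each $k\in\mathcal K$. Discard the zero rows of $H$. Permute the coordinates so that each $y\in\F_p^k$ is the prefix of exactly one codeword $c_y$. Let $\mathsf{Lin}_z$ be the system
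\[
 Hx=0,\qquad x_i=z_i\quad(i\in[k]).
\]
It is satisfied by $c_z$, and it has $m$ equations, where $\delta n\le m\le(q+1)n$.

This is the construction of~\cite{YZ}. The next lemma puts their lower bound in the form~\eqref{eq:hard}, and we prove it directly.

\begin{lemma}\label{lem:base}
For every prime $p$ there is $\eta>0$ such that the family $(\mathsf{Lin}_z)$ is $(1-\eta)$-hard.
\end{lemma}

\begin{proof}
Let $\Delta=\delta n/4\le k/4$. For $y\in\F_p^k$ define
\[
 w_y(x,z)=\Bigl[1-\frac{\Ham(x,c_y)+\Ham(z,y)}{\Delta}\Bigr]_+,
 \qquad f_y(z)=\E_{x\sim\mu_z}w_y(x,z).
\]
By the distance of the code, each $x$ has $w_y(x,z)>0$ for at most one $y$. Hence $\sum_y|w_y(x,z)-w_y(x',z')|\le2(\Ham(x,x')+1)/\Delta$, and an optimal coupling gives
\begin{equation}\label{eq:base1}
 \sum_y|f_y(z)-f_y(z')|\le\frac2\Delta\bigl(\EMD(\mu_z,\mu_{z'})+1\bigr).
\end{equation}

Suppose $x$ violates at most $\eta m$ equations of $\mathsf{Lin}_z$. By testability, $\Ham(x,c_y)\le\eta m/\kappa$ for some $y$. Comparing both $z$ and $y$ with the prefix of $x$ gives $\Ham(z,y)\le\eta m(1+1/\kappa)$. For a small enough constant $\eta$, it follows that $w_y(x,z)\ge1/2$. Thus
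\begin{equation}\label{eq:base2}
 \sum_y\E_zf_y(z)\ge\tfrac12\Pr[\val_{\mathsf{Lin}_z}(x)\ge1-\eta].
\end{equation}

Now fix $y$ and put $h(z)=\Ham(z,y)$. If $f_y(z)>0$, then $h(z)\le k/4$, and so
\[
 \E[h(z')-h(z)\mid z]=1-\frac1p-\frac{h(z)}k\ge\frac14 .
\]
Since $(z,z')$ is symmetric and $|h(z')-h(z)|\le1$,
\begin{align*}
 \tfrac14\E f_y(z)&\le\E\bigl[f_y(z)(h(z')-h(z))\bigr]\\
 &=\tfrac12\E\bigl[(f_y(z)-f_y(z'))(h(z')-h(z))\bigr]
 \le\tfrac12\E|f_y(z)-f_y(z')| .
\end{align*}
Summing over $y$ and using~\eqref{eq:base1} and~\eqref{eq:base2}, we obtain
\[
 \E\EMD(\mu_z,\mu_{z'})\ge\frac\Delta8\Pr[\val_{\mathsf{Lin}_z}(x)\ge1-\eta]-1.\qedhere
\]
\end{proof}

\section{Low-Soundness PCPs and Sensitivity}\label{sec:pcp}

For a labeling $a$ of the left vertices of a label cover instance $I_z$, let $\val_z^*(a)$ be the largest value that can be reached by also labeling the right vertices. This section proves the following form of our main theorem.

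\begin{theorem}\label{thm:lc}
For every $\eps\in(0,1)$ there is a local family of satisfiable label cover instances for which $\val^*$ is $\eps$-hard. The underlying bipartite multigraph is regular and does not depend on $z$.
\end{theorem}

Sections~\ref{sec:powering}--\ref{sec:lcproof} contain the proof. Section~\ref{sec:alphabet} then reduces the alphabet to two symbols.

\subsection{Graph Powering}\label{sec:powering}

Fix a prime $p>4/\eps^2$, and take $\mathsf{Lin}_z$ and $\eta$ from Section~\ref{sec:base}. We build a multigraph $G$ on the variable set $[n]$. Join two variables if they occur in a common row of $H$. Add a loop at every vertex, add further loops to make the graph regular, and superimpose a $d_0$-regular $\lambda_0$-expander.

The result is $d$-regular for a constant $d$. It is a $\lambda$-expander with $\lambda=1-(1-\lambda_0)d_0/d<1$, and it does not depend on $z$. Call the first variable of an equation its \emph{home}. Every variable of an equation is adjacent to its home, and each vertex is the home of at most $q+1$ equations.

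Let $T$ be a large constant, chosen after all the preceding ones. A \emph{view} at a vertex $w$ is an assignment $\Ball(w,2T)\to\F_p$ that satisfies every equation of $\mathsf{Lin}_z$ whose variables all lie in this ball. The restriction of $c_z$ is a view. Let $N=O(1)$ bound the sizes of these balls, and let $\Sigma=\F_p^N$. The instance $I_z$ is defined as follows.

\begin{itemize}
\item Both sides are copies of $[n]$.
\item A left label at $w$ encodes a view at $w$, through a surjection from $\Sigma$ that depends only on the set of views at $w$.
\item Assignments $\Ball(v,T)\to\F_p$ are encoded as right labels at $v$, through a fixed injection into $\Sigma$.
\item Each $T$-step walk in $G$ from $v$ to $w$ gives an edge between the left vertex $w$ and the right vertex $v$. Its map restricts the view at $w$ to $\Ball(v,T)$.
\end{itemize}

The bipartite multigraph is $d^T$-regular, and the restrictions of $c_z$ satisfy every edge. The maps at $w$ depend only on those $z_i$ with $i\in\Ball(w,2T)$. Hence the family is local.

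\subsection{The Recovery Procedure}

Fix $z$ and a left labeling $a$, and write $a_w$ for the view that it encodes at $w$. For $0\le t\le T$, let
\[
 F_v^t=\text{the law of }a_w|_{\Ball(v,t)},\quad\text{where $w$ ends a random $t$-step walk from $v$.}
\]
This is well defined because $\Ball(v,t)\subseteq\Ball(w,2t)$.

Put $\tau_0=\eps^2/4$. The seed consists of $t\in\{0,\dots,T-1\}$ and $\tau\in[\tau_0,2\tau_0]$, chosen uniformly and independently. For $0\le j\le T$, define the lists
\[
 L_u^j=\{\sigma:F_u^j(\sigma)\ge\tau\}.
\]
Each list has at most $1/\tau_0<p$ elements, so the size of a nonempty list is invertible in $\F_p$. The procedure outputs $x\in\F_p^n$, where
\begin{equation}\label{eq:recover}
 x_u=\frac1{|L_u^t|}\sum_{\sigma\in L_u^t}\sigma(u)\quad\text{if }L_u^t\ne\emptyset,
 \qquad x_u=0\quad\text{otherwise.}
\end{equation}

\begin{lemma}\label{lem:lipschitz}
This procedure satisfies the first condition of Lemma~\ref{lem:reduction} with $L=N^2$.
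\end{lemma}

\begin{proof}
For a fixed seed, $x_u$ is determined by the views at the vertices of $\Ball(u,T)$. So one view affects at most $N$ coordinates. Changing a label changes at most one view, and changing a coordinate of $z$ changes at most $N$ views.
\end{proof}

\subsection{Gap Analysis}\label{sec:gap}

\begin{lemma}\label{lem:gap}
There is a constant $C_0$, independent of $T$, such that if $\val_z^*(a)\ge\eps$, then the assignment~\eqref{eq:recover} satisfies $\E\val_{\mathsf{Lin}_z}(x)\ge1-C_0/\sqrt T$.
\end{lemma}

We will obtain bijections between lists from the following statement about distributions.

\begin{lemma}\label{lem:threshold}
Let $\pi:X\to Y$ be a surjection of finite sets. Let $g$ and $F'$ be distributions on $X$, and let $F$ be the image of $g$ under $\pi$. Then $\|F\|^2\ge\|g\|^2$. Define $\beta\ge0$ by
\[
 \beta^2=\bigl(\|F\|^2-\|g\|^2\bigr)+\|g-F'\|^2 .
\]
For $\tau$ uniform in $[\tau_0,2\tau_0]$, with probability at least $1-4\beta/\tau_0^2$ the map $\pi$ restricts to a bijection from $\{x:F'(x)\ge\tau\}$ onto $\{y:F(y)\ge\tau\}$.
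\end{lemma}

\begin{proof}
Let $x_y$ maximize $g$ on the fiber $\pi^{-1}(y)$. The sum of $g(x)^2$ over this fiber is at most $F(y)g(x_y)$. Therefore
\[
 \|F\|^2-\|g\|^2\ge\sum_yF(y)\bigl(F(y)-g(x_y)\bigr)\ge\sum_y\bigl(F(y)-g(x_y)\bigr)^2\ge0 .
\]
It follows that $0\le F(y)-g(x_y)\le\beta$ for all $y$, and that $|g(x)-F'(x)|\le\beta$ for all $x$. Hence $|F'(x_y)-F(y)|\le2\beta$, and every other point $x$ of the fiber has $F'(x)\le2\beta$.

We may assume $\beta<\tau_0/4$, since otherwise the probability bound is trivial. Then only the points $x_y$ can satisfy $F'(x)\ge\tau$. So the conclusion holds unless $\tau$ lies between $F(y)$ and $F'(x_y)$ for some $y$. This requires $F(y)\ge\tau_0/2$, which holds for at most $2/\tau_0$ values of $y$. For each of them, it has probability at most $2\beta/\tau_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Let $Q_t=\E_v\|F_v^t\|^2$, where $v$ is uniform. Then $Q_0=1$. The best right label at $v$ satisfies a fraction $\max_\sigma F_v^T(\sigma)$ of its edges, so
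\[
 \eps\le\E_v\max_\sigma F_v^T(\sigma)\le\E_v\|F_v^T\|\le\sqrt{Q_T}.
\]

\paragraph{Step 1: most neighboring lists match.}
Fix $t<T$. Choose $v$ uniformly, and let $u$ be one random step from $v$. Then $u$ is also uniform. Let $g_{uv}$ be the law of $a_w|_{\Ball(v,t+1)}$, where $w$ ends a random $t$-step walk from $u$. This is well defined because $\Ball(v,t+1)\subseteq\Ball(w,2t+2)$.

Since $\Ball(u,t)\subseteq\Ball(v,t+1)$, the image of $g_{uv}$ under restriction to $\Ball(u,t)$ is $F_u^t$. Conditioning a walk from $v$ on its first step gives $F_v^{t+1}=\E[g_{uv}\mid v]$, and hence
\[
 \E_{u,v}\|g_{uv}-F_v^{t+1}\|^2=\E_{u,v}\|g_{uv}\|^2-Q_{t+1}.
\]
Let $\beta_{uv}$ be the quantity of Lemma~\ref{lem:threshold} for $g=g_{uv}$, $F'=F_v^{t+1}$ and $F=F_u^t$. The last display gives
\begin{equation}\label{eq:drop}
 \E_{u,v}\beta_{uv}^2=Q_t-Q_{t+1}.
\end{equation}
In particular $Q_t$ is nonincreasing, so $Q_t\ge\eps^2$ for all $t\le T$.

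Call the ordered pair $(u,v)$ \emph{good} if restriction is a bijection from $L_v^{t+1}$ onto $L_u^t$. Let $b=b(t,\tau)$ be the probability that $(u,v)$ is not good. The sum of~\eqref{eq:drop} over $t$ telescopes to at most one. By Lemma~\ref{lem:threshold} and Cauchy--Schwarz,
\begin{equation}\label{eq:bad}
 \E_{t,\tau}b\le\frac4{\tau_0^2}\E_{t,u,v}\beta_{uv}\le\frac4{\tau_0^2\sqrt T}.
\end{equation}

\paragraph{Step 2: most lists are nonempty.}
Fix $t$ and $\tau$. Let $U=\{u:L_u^t\ne\emptyset\}$ and $\alpha=|U|/n$. For $u\notin U$ we have $\|F_u^t\|^2\le\max_\sigma F_u^t(\sigma)<\eps^2/2$. Since $Q_t\ge\eps^2$, this gives $\alpha\ge\eps^2/2$.

Take two independent random steps $u,u'$ from a uniform $v$. If $(u,v)$ and $(u',v)$ are both good, then $|L_u^t|=|L_{u'}^t|$. With $P$ the walk matrix of $G$, expansion gives
\[
 2b\ge\Pr[\mathbf 1_U(u)\ne\mathbf 1_U(u')]
 =2\Bigl(\alpha-\E_v(P\mathbf 1_U)(v)^2\Bigr)\ge2(1-\lambda^2)\alpha(1-\alpha).
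\]
Therefore $1-\alpha\le2b/(\eps^2(1-\lambda^2))$.

\paragraph{Step 3: the averages satisfy most equations.}
Call $v$ \emph{safe} if $v\in U$ and $(u,v)$ is good for every neighbor $u$ of $v$. This includes $u=v$, because of the loop. Each ordered pair of neighbors has probability at least $1/(nd)$, so the fraction of unsafe vertices is at most $db+1-\alpha$.

Let $v$ be safe. Then $L_v^{t+1}$ is nonempty, since $(v,v)$ is good. For every neighbor $u$ of $v$, the bijection between the lists turns~\eqref{eq:recover} into
\[
 x_u=\frac1{|L_v^{t+1}|}\sum_{\sigma\in L_v^{t+1}}\sigma(u).
\]
Consider an equation with home $v$. Each $\sigma\in L_v^{t+1}$ is a restriction of a view and is defined on all variables of the equation, so it satisfies the equation. On these variables, $x$ is a linear combination of such $\sigma$ whose coefficients sum to one. Hence $x$ satisfies the equation too.

Since $m\ge\delta n$, the fraction of violated equations is at most
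\[
 \frac{q+1}{\delta}\Bigl(d+\frac2{\eps^2(1-\lambda^2)}\Bigr)\,b .
\]
The coefficient of $b$ does not depend on $T$, and~\eqref{eq:bad} completes the proof.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:lc} and~\ref{thm:lc-intro}}\label{sec:lcproof}

\begin{proof}[Proof of Theorem~\ref{thm:lc}]
Choose $T$ with $C_0/\sqrt T\le\eta/2$. If $\val_z^*(a)\ge\eps$, then Lemma~\ref{lem:gap} and Markov's inequality give $\val_{\mathsf{Lin}_z}(x)\ge1-\eta$ with probability at least $1/2$. Together with Lemma~\ref{lem:lipschitz}, this verifies both conditions of Lemma~\ref{lem:reduction}. Lemma~\ref{lem:base} now shows that $\val^*$ is $\eps$-hard.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lc-intro}]
Apply Theorem~\ref{thm:lc} with $\eps/2$. The resulting family is $(\eps/2)$-hard, by Lemma~\ref{lem:reduction} with the map that forgets the right labels. All its subinstances are satisfiable and have bounded degree and alphabet size. Apply Lemma~\ref{lem:average} with $c=1$ and $\rho=\eps$.
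\end{proof}

\subsection{Alphabet Reduction}\label{sec:alphabet}

All our applications use the following Boolean families.

\begin{lemma}\label{lem:boolean}
Let $\ell\ge1$ and $1/\xi\ge2$ be integers, and let $\zeta\in(0,1)$. There is a local $(2^{-\ell^2}+\zeta)$-hard family $(J_z)$ of Boolean instances with $\opt(J_z)\ge1-\ell^2\xi$. Every constraint has $2\ell+\ell^2$ distinct variables and exactly $4^\ell$ satisfying assignments. For $\ell=1$, these are $\mathsf{E3LIN2}$ instances.
\end{lemma}

The test is that of Samorodnitsky and Trevisan~\cite{ST}, which for $\ell=1$ is H{\aa}stad's~\cite{Has}. The analysis is that of H{\aa}stad and Wigderson~\cite{HW}. We include it to show that the decoding is stable. We use a separate table for each query, so that the queried variables are distinct.

\begin{proof}
Take the family of Theorem~\ref{thm:lc} with $\eps=2\xi\zeta^2$. For $i,j\in[\ell]$, each right vertex $v$ has a table $A_v^i$, and each left vertex $u$ has tables $B_u^j$ and $C_u^{ij}$. A table is a function $\{\pm1\}^\Sigma\to\{\pm1\}$, and its entries are the variables. We enforce $C_u^{ij}(-g)=-C_u^{ij}(g)$ by using one variable for each pair $\{g,-g\}$.

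The test picks a uniform right vertex $v$ and then makes the following independent choices, for all $i,j\in[\ell]$:
\begin{itemize}
\item a uniform edge $e_j=(u_j,v)$ at $v$;
\item uniform vectors $f_i,g_j\in\{\pm1\}^\Sigma$;
\item a vector $\nu_{ij}\in\{\pm1\}^\Sigma$ whose entries are independently $-1$ with probability $\xi$.
\end{itemize}
With products of vectors taken entrywise, it accepts if for all $i,j$,
\[
 X_{ij}:=A_v^i(f_i)\,B_{u_j}^j(g_j)\,C_{u_j}^{ij}\bigl(g_j\cdot(f_i\circ\pi_{e_j})\cdot\nu_{ij}\bigr)=1 .
\]

Given $v$, these choices can be generated from a uniform element of a fixed set of constant size. We create one constraint for each $v$ and each element of that set. It involves only the tables of $v$ and its neighbors, and depends on $z$ only through the maps at $v$. So the family is local. In an accepting answer, the $2\ell$ entries of the $A$ and $B$ tables are arbitrary and determine the others.

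For completeness, take a satisfying labeling and let each table evaluate its argument at the label of its vertex. Then $X_{ij}$ is a single entry of $\nu_{ij}$, so $\opt(J_z)\ge1-\ell^2\xi$.

\paragraph{Recovery.}
Choose $(i,j)$ uniformly. Independently for each $u$, sample $\beta\subseteq\Sigma$ with probability equal to the squared Fourier coefficient $\widehat{C_u^{ij}}(\beta)^2$, and label $u$ by a uniform element of $\beta$. The table is an odd function, so $|\beta|$ is odd. We use a separate part of the seed for each $u$. The procedure does not depend on $z$, and changing one variable changes at most one label.

\paragraph{Soundness.}
The acceptance probability is $2^{-\ell^2}\sum_{S\subseteq[\ell]^2}\E\prod_{(i,j)\in S}X_{ij}$. Suppose it is at least $2^{-\ell^2}+\zeta$. Then the product for some nonempty $S$ has expectation at least $\zeta$. Fix $(i,j)\in S$, and write $e=(u,v)$, $f$, $g$ and $\nu$ for $e_j$, $f_i$, $g_j$ and $\nu_{ij}$. Let $r$ denote the remaining choices made after $v$.

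Given $v$ and $r$, each factor of the product other than the entry of $C:=C_u^{ij}$ depends only on $f$ or only on $(e,g)$. So there are $\pm1$-valued functions $A'=A'_{v,r}$ and $B'=B'_{v,r,e}$ with
\[
 \zeta\le\E\bigl[A'(f)B'(g)C(g\cdot(f\circ\pi_e)\cdot\nu)\bigr]
 =\E_{v,r,e}\sum_\beta\widehat{A'}(\beta_e)\widehat{B'}(\beta)\widehat C(\beta)(1-2\xi)^{|\beta|}.
\]
Here $\beta_e$ is the set of labels that have an odd number of $\pi_e$-preimages in $\beta$. By Cauchy--Schwarz, Parseval's identity, and the bound $(1-2\xi)^{2|\beta|}\le1/(4\xi|\beta|)$,
\begin{equation}\label{eq:fourier}
 \E_{v,r,e}\sum_{|\beta|\text{ odd}}\frac{\widehat{A'}(\beta_e)^2\,\widehat C(\beta)^2}{|\beta|}\ge4\xi\zeta^2=2\eps .
\end{equation}

For the analysis only, label each right vertex $v$ as follows. Sample $r$, sample $\alpha\subseteq\Sigma$ with probability $\widehat{A'}(\alpha)^2$, and take any element of $\alpha$, or any label if $\alpha$ is empty. If $\alpha=\beta_e$, then $\alpha$ is nonempty and the chosen label has a preimage in $\beta$. In that case $e$ is satisfied with probability at least $1/|\beta|$.

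By~\eqref{eq:fourier}, the recovered labeling $a$ has $\E\val_z^*(a)\ge2\eps$, conditioned on the recovery choosing this pair $(i,j)$. Hence $\val_z^*(a)\ge\eps$ with probability at least $\eps/\ell^2$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\section{Maximum Clique and Vertex Cover}\label{sec:clique}

A $\rho$-approximation algorithm for maximum clique outputs a clique of expected size at least $\rho\,\omega(G)$, where $\omega(G)$ is the clique number. Our lower bound also allows outputs that are not cliques, counting their size as zero. We prove the two halves of Theorem~\ref{thm:clique-intro} and then turn to vertex cover.

\subsection{The Upper Bound for Maximum Clique}\label{sec:upper}

\begin{lemma}
For $1/n\le\rho\le1$, we have $S(n,\rho)\le3\rho^3n$.
\end{lemma}

\begin{proof}
Put each vertex in a set $R$ independently with probability $\rho$, and output the lexicographically first maximum clique of $G[R]$. Its expected size is at least $\rho\,\omega(G)$. Use the same $R$ for $G$ and $G-e$. The outputs can differ only if $R$ contains both endpoints of $e$, and then they differ in at most $|R|$ vertices. The expected distance is at most $\rho^2(2+\rho n)\le3\rho^3n$.
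\end{proof}

With sampling rate $\min\{1,8\rho\ln n\}$, the same algorithm is $\rho$-approximate with probability at least $1-1/n$. This follows from the Chernoff bound if $\omega(G)\ge1/\rho$, and otherwise it suffices that $R$ be nonempty. The sensitivity becomes $O(\rho^3n\log^3n)$. Conversely, a high-probability guarantee implies ratio $\rho/2$ in expectation. So the exponent in Theorem~\ref{thm:clique-intro} is the same for both kinds of guarantee.

\subsection{The Lower Bound for Maximum Clique}

We use serial repetition with few tuples, following Zuckerman~\cite{Zuc}. We also need to control how often each constraint is used.

\begin{lemma}\label{lem:tuples}
Let $m,h\ge1$ and $1/s\ge2$ be integers. Put $\Lambda=16hs^{-h}$ and $M=\Lambda m$. There is a list $\mathcal T$ of at most $M$ tuples from $[m]^h$ such that:
\begin{enumerate}
\item[(i)] if $S_1,\dots,S_h\subseteq[m]$ have size at most $sm$, then fewer than $32hm$ tuples lie in $S_1\times\dots\times S_h$;
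\item[(ii)] if $S\subseteq[m]$ has size at least $m/2$, then at least $M2^{-h}/4$ tuples lie in $S^h$;
\item[(iii)] for all $j\in[h]$ and $e\in[m]$, at most $2\Lambda$ tuples have $j$-th entry $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $M$ independent uniform tuples. By the Chernoff bound and a union bound, (i) fails with probability at most $2^{hm}e^{-16hm/3}<0.1$. Note that $M2^{-h}\ge16hm$. So every $S^h$ as in (ii) contains at least $M2^{-h}/2$ tuples, except with probability at most $2^me^{-2hm}<0.3$.

Delete every tuple that, for some $j$, shares its $j$-th entry with at least $2\Lambda$ other sampled tuples. This ensures (iii). The expected number of deletions is at most $Mhe^{-\Lambda/3}=hm\Lambda e^{-\Lambda/3}\le hm/10$. With probability at least $0.9$, at most $hm\le M2^{-h}/4$ tuples are deleted. All three properties therefore hold with positive probability.
\end{proof}

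\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:clique-intro}]
We may assume $\gamma\le1$. Hidden constants in this proof depend only on $\gamma$. Choose $\ell\ge2$ such that
\[
 \theta:=\frac{\ell^2+2\ell-1}{\ell^2-2}<1+\frac\gamma3 .
\]
Apply Lemma~\ref{lem:boolean} with $\xi=1/(2\ell^2)$ and $\zeta=2^{-\ell^2}$. The family $(J_z)$ has $\opt(J_z)\ge1/2$ and is $s$-hard for $s=2^{1-\ell^2}\le1/8$. Each constraint has $a=4^\ell$ satisfying assignments, and $a/s=(2s)^{-\theta}$.

Let $h$ be the least integer with $\rho(2s)^{-h}\ge32$, and put $W=(a/s)^h$. Then
\[
 h=O(\log(2/\rho)),\qquad W=O(\rho^{-\theta})=O(n^{4/9}).
\]
For large $n$, choose $k\in\mathcal K$ so that the number $m$ of constraints satisfies $m=\Theta(n/(hW))$ and $16hmW\le n$. Take $\mathcal T$ from Lemma~\ref{lem:tuples}, regarding different positions in the list as different tuples.

\paragraph{The graphs.}
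We apply the FGLSS reduction~\cite{FGLSS} to $h$ disjoint copies of $J_z$. Number the satisfying assignments of each constraint lexicographically. The graph $G_z$ has vertex set $\mathcal T\times[a]^h$. The vertex $((e_1,\dots,e_h),(b_1,\dots,b_h))$ represents $h$ partial assignments, of which the $j$-th is the $b_j$-th satisfying assignment of constraint $e_j$ in $J_z$. Two distinct vertices are adjacent if, for every $j$, their $j$-th partial assignments are consistent. There are at most $Ma^h\le n$ vertices, and we pad with isolated vertices to reach $n$.

Distinct vertices with the same tuple are not adjacent, so $\omega(G_z)\le M$. An optimal assignment of $J_z$ and property (ii) give
\[
 \omega(G_z)\ge M2^{-h}/4=4hm(2s)^{-h}.
\]

Each constraint shares variables with $O(1)$ constraints. By (iii), each vertex has $O(h\Lambda a^h)=O(h^2W)$ non-neighbors in the graph without padding. Passing from $z$ to $z'$ changes $O(1)$ constraints, so it changes the partial assignments of $O(h^2W)$ vertices. A pair whose adjacency changes contains one of these vertices and is a non-edge in one of the two graphs. Thus $G_z$ and $G_{z'}$ differ in $O(h^4W^2)$ edges.

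Let $A$ be a $\rho$-approximation algorithm with sensitivity $S$. Changing one edge at a time gives
\begin{equation}\label{eq:edges}
 \EMD(A(G_z),A(G_{z'}))=O(h^4W^2S).
\end{equation}

\paragraph{Choosing a scale.}
The algorithm might achieve its ratio by outputting very large cliques rarely. To allow for this, let $z$ be uniform and let $K=A(G_z)$. Put $Y=|K|$ if $K$ is a clique, and $Y=0$ otherwise. With $K_0=32hm$, the choice of $h$ gives $\E Y\ge4K_0$. Since $Y\le M$,
\[
 \int_{2K_0}^M\Pr[Y\ge y]\,dy\ge2K_0,
 \qquad\text{while}\qquad
 \int_{2K_0}^M\frac{dy}y\le h\ln(1/s).
\]
Hence there is $y\in[2K_0,M]$ such that $r:=2K_0/y$ satisfies
\begin{equation}\label{eq:scale}
 \Pr[Y\ge y]=\Omega(r/h),\qquad s^h\le r\le1 .
\end{equation}
The number $r$ does not depend on $z$.

\paragraph{Recovery.}
Let $R$ contain each vertex independently with probability $r$. For $j\in[h]$, define an assignment $x^j$ for $J_z$. A variable takes its value from the first vertex of $K\cap R$, in a fixed order, whose $j$-th partial assignment includes it. If there is no such vertex, it takes the value $1$. Output $x^j$ for a uniform $j$, and let $\mu_z$ be the law of the output.

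If $Y\ge y$, then $|K\cap R|\ge K_0$ with probability at least $1/2$, by the Chernoff bound. In this case, let $S_j$ be the set of constraints satisfied by $x^j$. Since $K$ is a clique, the tuples of the vertices in $K\cap R$ are distinct and lie in $S_1\times\dots\times S_h$. By (i), some $x^j$ has value greater than $s$. So the output has value at least $s$ with probability $\Omega(r/h^2)$, and~\eqref{eq:hard} gives
\[
 \E\EMD(\mu_z,\mu_{z'})\ge\Omega(mr/h^2)-O(1).
\]

For an upper bound, couple the outputs $K$ and $K'$ on $G_z$ and $G_{z'}$ optimally, and use the same $R$ and $j$. A vertex of $K\triangle K'$ lies in $R$ with probability $r$, and then affects $O(1)$ variables. Changing $z$ to $z'$ with the vertex set fixed affects only the $O(1)$ variables in the old and new scopes of the changed constraints. By~\eqref{eq:edges},
\[
 \E\EMD(\mu_z,\mu_{z'})\le O(rh^4W^2S)+O(1).
\]

By~\eqref{eq:scale}, $mr/h^2=\Omega(n/(h^3W^2))$, which tends to infinity uniformly in $\rho$. The additive constants are therefore negligible, and the factor $r$ cancels between the two bounds. We conclude that
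\[
 S=\Omega\Bigl(\frac m{h^6W^2}\Bigr)=\Omega\Bigl(\frac n{h^7W^3}\Bigr)
 =\Omega\Bigl(\frac{\rho^{3\theta}n}{\log^7(2/\rho)}\Bigr)=\Omega(\rho^{3+\gamma}n).\qedhere
\]
\end{proof}

\subsection{The Lower Bound for Vertex Cover}

\begin{proof}[Proof of Theorem~\ref{thm:vc-intro}]
We use the reduction in~\cite{Has}, and assume $\eps\le1/6$. Take $(J_z)$ from Lemma~\ref{lem:boolean} with $\ell=1$, $\xi\le\eps$ and $\zeta=\eps/2$. Let $G_z$ have four vertices for each of the $m$ equations, one for each satisfying assignment. Join two vertices if their assignments are inconsistent. By locality, $G_z$ has bounded degree and differs from $G_{z'}$ in $O(1)$ edges.

From a vertex set, recover an assignment by giving each variable its value at the first vertex \emph{outside} the set that includes it, or a default value if there is none. Changing one vertex or one coordinate of $z$ changes $O(1)$ values. If the set is a vertex cover, its complement is independent, and the assignment satisfies a different equation for each vertex of the complement.

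The graph has an independent set of size at least $(1-\xi)m$, and hence a vertex cover of size at most $(3+\xi)m$. The complement of a $(7/6-\eps)$-approximate cover thus has expected size at least
\[
 4m-(7/6-\eps)(3+\xi)m\ge(1/2+\eps)m .
\]
So the recovered assignment has value at least $1/2+\zeta$ with probability at least $\eps/2$. By~\eqref{eq:hard}, the algorithm $A$ has $\EMD(A(G_z),A(G_{z'}))=\Omega(k)$ for some pair $(z,z')$. One of the $O(1)$ deletions that lead from these two graphs to their intersection moves the output by $\Omega(k)$.
\end{proof}

\section{Max CSPs}

In this section, $(J_z)$ is the $\mathsf{E3LIN2}$ family of Lemma~\ref{lem:boolean}, written over $\F_2$. It has $m$ equations, satisfies $\opt(J_z)\ge1-\xi$, and is $(1/2+\zeta)$-hard. We choose $\xi$ and $\zeta$ sufficiently small in terms of $\eps$. The reductions follow~\cite{Has}.

\begin{proof}[Proof of Theorem~\ref{thm:csp-intro}]
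For $\mathsf{E3LIN2}$, apply Lemma~\ref{lem:average}, using $(1/2+\eps)(1-\xi)>1/2+\zeta$.

For $\mathsf{E3SAT}$, replace each equation by the four clauses that exclude its violating assignments. An assignment of value $v$ now has value $(3+v)/4$. The new family is local, is $(7/8+\zeta/4)$-hard, and has optimum at least $1-\xi/4$. Apply Lemma~\ref{lem:average} again.
\end{proof}

We view maximum cut as the Boolean CSP with a disequality constraint on each edge, and use the following gadgets.

\begin{lemma}[Trevisan, Sorkin, Sudan and Williamson~\cite{TSSW}]
For $b\in\{0,1\}$ there is a graph $\Gamma_b$ with nonnegative rational edge weights, on vertices $o,x_1,x_2,x_3$ and some auxiliary vertices, with the following property. Fix $o=0$ and values $x_1,x_2,x_3\in\F_2$. The maximum cut weight over the values of the auxiliary vertices is $8+b$ if $x_1+x_2+x_3=b$, and at most $7+b$ otherwise.
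\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:cut-intro}]
Take two copies of the variables and a single vertex $o$. For each equation with right side $b$, attach $\Gamma_b$ to its variables in the first copy and $\Gamma_{1-b}$ to its variables in the second copy, using private auxiliary vertices. The total weight is $w_0m$ for an absolute constant $w_0$. Placing an optimal assignment on the first copy and its complement on the second gives a cut of weight at least $17(1-\xi)m$.

Conversely, take any cut and name its sides so that $o=0$. Let $y^1$ be the assignment on the first copy, and let $y^2$ be the complement of the assignment on the second. The weight of the cut is at most
\[
 \bigl(15+\val_{J_z}(y^1)+\val_{J_z}(y^2)\bigr)m .
\]
If the weight is at least $(16+2\zeta)m$, then $y^1$ or $y^2$ has value at least $1/2+\zeta$.

Reading the side of $o$ would make the recovery unstable. Instead, we choose one copy at random and complement it with probability $1/2$. This finds the good assignment with probability at least $1/4$, and it does not increase Hamming distance. Now scale the weights to integers and replace them by parallel edges. By Lemma~\ref{lem:reduction}, we have an $s$-hard family of multigraphs with optimum at least $c$, where
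\[
 s=\frac{16+2\zeta}{w_0},\qquad c=\frac{17(1-\xi)}{w_0}.
\]
It satisfies (L1) and (L2), and it satisfies (L3) at every vertex other than $o$.

It remains to remove parallel edges. Say that two edge indices conflict if, for some $z$, the edges share an endpoint other than $o$. Each index has $O(1)$ conflicts. So we can color the indices with $\chi=O(1)$ colors, independently of $z$, such that parallel edges always have different colors.

For a large constant multiple $N$ of $\chi$, partition $[N]^2$ into classes $E_1,\dots,E_\chi$ of equal size such that
\[
 \left|\frac{|E_j\cap(X\times Y)|}{|E_j|}-\frac{|X||Y|}{N^2}\right|\le\zeta
 \qquad\text{for all $j\in[\chi]$ and }X,Y\subseteq[N].
\]
A random equipartition works, since by Hoeffding's inequality it fails with probability at most $2\chi4^Ne^{-2\zeta^2N^2/\chi}<1$. Order the vertices, and replace each vertex by $N$ copies. Replace an edge $uv$ of color $j$, where $u<v$, by the edges $\{(u,i),(v,i')\}$ with $(i,i')\in E_j$. The new graphs are simple, satisfy (L1) and (L2), and have optimum at least $c$.

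Given a cut of the new graph, put each old vertex on the side of an independent random copy. This does not increase Hamming distance, and the expected value is within $2\zeta$ of the value of the given cut. So a cut of value at least $s+3\zeta$ yields one of value at least $s$ with probability at least $\zeta$. By Lemma~\ref{lem:reduction}, the new family is $(s+3\zeta)$-hard. Finally, $(s+3\zeta)/c\to16/17$ as $\xi,\zeta\to0$, and Lemma~\ref{lem:average} completes the proof.
\end{proof}

\end{document}
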